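\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Angular time delay and the full distribution of click times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
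Zahn obtained the angular time delay of Froissart, Goldberger, and Watson as a difference of mean click times, for plane waves scattered by a spherical potential of short range. We prove that it governs the whole distribution of click times: at a distant detector, each quantile is displaced by the angular time delay at one definite energy. The result holds for normalizable wave packets which need not be narrow in energy, for detectors of finite size, and for Schr\"odinger as well as Klein--Gordon particles. The potential need not be spherical, and its smooth tail may decay with any power. The result does not depend on the operator normalization of Brunetti and Fredenhagen. For Schr\"odinger potentials decaying with a power greater than two, we also prove it for an absorbing detector of arbitrary strength. The space shift displaces the angular quantiles in the same way. As a consequence, the uncertainty relations do not limit the width of the peaks that can be resolved in either quantity.
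\end{abstract}

\section{Introduction}

Since the work of Eisenbud and Wigner \cite{Wigner}, the energy derivative of a scattering phase has been read as a time. For a detector at scattering angle $\theta$, the relevant phase is that of the scattering amplitude $f$. The resulting angular time delay of Froissart, Goldberger, and Watson \cite{FGW} is\footnote{We set $\hbar = 1$, and $c = 1$ in the relativistic case.}
\beq
\label{eq:FGW}
 t_{\mathrm{delay}}(\theta) = \del_E \arg f(E,\theta).
\eeq
Nussenzveig objected that its derivation ignores the reshaping of the wave packet and lacks a reference process \cite{Nussenzveig}. Zahn \cite{Zahn} answered these objections by means of the time of occurrence observable of Brunetti and Fredenhagen \cite{BF}. He showed that \eqref{eq:FGW} is the difference between the mean click times for the target and for a point scatterer, provided that the wave function is sharply peaked at the energy $E$.

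That derivation concerns spherical potentials of short range, infinitesimal detectors, and states which are not normalizable. It yields the first moment only. To isolate a single energy, one must therefore use long pulses, and it is argued in \cite{Zahn} that too narrow a peak of \eqref{eq:FGW} is unobservable. Moreover, the reshaping of the packet is removed by the operator normalization of \cite{BF}, which forces the detected particles to have the spectrum of the incoming ones. If one simply counts clicks, the spectrum is multiplied by the cross section, and the difference of mean click times in general grows linearly with the distance $D$ of the detector.

Our purpose is to prove a stronger statement, which is free of these restrictions. Let $t_D(E)$ be the time by which the detector has clicked as often as it does, in total, for the part of the beam with energies above $E$. For a small detector centred at $D\omega$, $\omega \in \Sp$, we show that
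\beq
\label{eq:main}
 t_D(E) = \del_E K(D\omega,E) + \del_E \arg \psi(E) + \del_E \arg A(\omega,E) + \cO(D^{-\rho}).
\eeq
Here $\del_E K$ is a classical time of flight (distance over velocity for a potential of short range), $\psi$ is the incoming wave function, $A$ is the scattering amplitude of the beam, and $\rho > 0$ is a decay exponent of the potential. The first two terms cancel in a comparison with a reference. In the framework of \cite{BF}, $t_D(E)$ is the quantile of order $\int_E^\infty |\psi|^2$ of the click time distribution. Thus the angular time delay displaces this distribution quantile by quantile, and the click statistics of one broad wave packet determine it at all energies in the packet. The mean delay of \cite{Zahn} is the average of these displacements.

Let us compare with other work. Angular and, more generally, conditional time delays have been defined through sojourn times \cite{BolleOsborn, Sassoli}; these are again expectation values. The flux across surfaces theorems \cite{DDGZ, AmreinPearson} concern the leading order of the time integrated flux. Recently, Kaimal and Tumulka derived the limit distribution of $t/D$ from models of the detector \cite{KaimalTumulka}. Time delays are invisible on that scale, whereas \eqref{eq:main} has an absolute error which tends to zero. Quantiles were used to discuss one-dimensional tunnelling by Brandt, Dahmen, Gjonaj, and Stroh \cite{Brandt}. The mechanism by which a phase gradient becomes visible in an intensity is known in optics as transport of intensity \cite{Teague, Dorrer}, and subtracting a logarithmic time of flight for Coulomb tails is common in attosecond physics \cite{Dahlstrom}. We are not aware of an earlier result of the form \eqref{eq:main}.

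For long-range potentials, the main difficulty is to differentiate the far field with respect to the energy. Ito and Skibsted \cite{ItoSkibsted}, extending \cite{GatelYafaev}, obtain the far field in an averaged sense, with amplitudes continuous in $E$, under weaker smoothness assumptions than ours. We need pointwise asymptotics with energy derivatives, and we prove these directly. The only input from scattering theory is the limiting absorption principle.

We proceed as follows. Section~\ref{sec:setting} introduces the beams, the detectors, and the time $t_D(E)$. The far field is derived in Section~\ref{sec:farfield}, and \eqref{eq:main} in Section~\ref{sec:delay}. Section~\ref{sec:absorber} includes the back reaction of an absorbing detector, and Section~\ref{sec:shift} treats the space shift. In Section~\ref{sec:examples}, we discuss examples, two of which show that our results are sharp. We end with a summary and some open cases.

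\section{Click times for a normalizable beam}
\label{sec:setting}

We consider a spinless particle of mass $m>0$, with energy in a compact interval $I$ above threshold. Its stationary states solve
\beq
\label{eq:Helmholtz}
 (\Delta + k^2 - q) u = 0,
\eeq
where
\begin{align*}
 k^2 &= 2mE, & q &= 2mV && \text{(Schr\"odinger)}, \\
 k^2 &= E^2 - m^2, & q &= 2EV - V^2 && \text{(Klein--Gordon)}.
\end{align*}
In both cases, $\del_E k = 1/v$ is the inverse velocity and $\del_E^2 k < 0$.

Write $x = r\omega$ with $\omega \in \Sp$. We denote by $S^\mu$ the class of smooth functions of $(x,E)$, defined for large $r$, such that
\beq
 |\del_E^j \del_x^\alpha a| \le C_{j\alpha}\, r^{\mu - |\alpha|} \quad \text{for all } j, \alpha.
\eeq
Equivalently, all derivatives with respect to $\ln r$, $\omega$, and $E$ are $\cO(r^\mu)$. We assume that $V$ is real, smooth for $r \ge R_0$, and that
\beq
 V \in S^{-\rho} \quad \text{for some } 0 < \rho < 1.
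\eeq
For $r<R_0$, it need only be bounded, except for finitely many Coulomb singularities in the Schr\"odinger case. This region may also contain a hard core, i.e., a smooth obstacle with connected exterior and Dirichlet boundary conditions.

We call a real function $K$ an \emph{admissible phase} if
\beq
\label{eq:admissible}
 K - kr \in S^{1-\rho}, \qquad |\nabla K|^2 - k^2 + q \in S^{-1-\rho}.
\eeq
As $K$ is an approximate reduced action, $\del_E K$ is a classical time of flight. For a potential of short range, $V \in S^{-1-\rho}$, one can take $K = kr$. If $q$ differs from a radial function $q_0$ by an element of $S^{-1-\rho}$, one can take the radial phase $K = \int^r (k^2 - q_0)^{1/2} \ud r$.

A beam is specified by an incoming amplitude $g \in C^\infty(\Sp \times I)$. Let $B$ be the projection of its support to $\Sp$, i.e., the set of directions from which particles arrive. In the next section, we prove:

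\begin{proposition}
\label{prop:farfield}
Admissible phases exist. For each admissible $K$ and each $g$, there is a unique family $u_E$ of solutions of \eqref{eq:Helmholtz} which for large $r$ has the form
\beq
\label{eq:farfield}
 u_E(x) = a_- \frac{e^{-iK}}{r} + a_+ \frac{e^{iK}}{r}, \qquad a_- - g \in S^{-\rho}, \quad a_+ - A \in S^{-\rho},
\eeq
with some $A \in C^\infty(\Sp \times I)$. On compact sets of directions disjoint from $B$, one may take $a_- = 0$ for large $r$.
\end{proposition}

To relate $A$ to the usual amplitude, let $V$ have finite range, and superpose the plane wave scattering states of direction $\omega'$ with a smooth weight $c(E)\gamma(\omega')$, where $c>0$ and $\gamma \ge 0$. This gives \eqref{eq:farfield} with $K = kr$ and
\beq
\label{eq:beam}
 g(\omega,E) = \frac{2\pi i}{k} c(E) \gamma(-\omega), \qquad
 A(\omega,E) = c(E) \int f(E;\omega,\omega') \gamma(\omega') \ud \omega',
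\eeq
the latter for $\omega \notin \supp \gamma$. When $\gamma$ concentrates at one direction, $\del_E \arg A$ converges to \eqref{eq:FGW} wherever $f \neq 0$.

For smooth $\psi$ supported in the interior of $I$, the wave packet
\beq
\label{eq:packet}
 \Psi(t) = \int e^{-iEt} \psi(E) u_E \, \ud E
\eeq
decays rapidly in $r$, as one sees by integrating by parts in $E$. Its conserved norm can be evaluated by stationary phase for $t \to -\infty$, where only the incoming wave contributes. One finds $\|\Psi\|^2 = 2\pi \int v |\psi|^2 \|g\|_{L^2(\Sp)}^2 \ud E$, with an additional factor $2E$ in the integrand for the Klein--Gordon charge. We normalize $g$ and $\psi$ such that $\|\Psi\|^2 = \int |\psi|^2 \ud E = 1$.

A detector is specified by a compact set $\Omega \subset \Sp \setminus B$ and a finite positive measure $\nu$ of compact support on $\Omega \times \R^3$. At distance $D$, it corresponds to the positive form
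\beq
 P_D[u] = \int |u(D\omega + y)|^2 \ud \nu(\omega,y).
\eeq
If $\Omega$ is a point, this describes a body of fixed size and arbitrary shape. If $y$ is parallel to $\omega$, it describes a sector of a spherical shell, of fixed aperture and thickness.\footnote{The volume element of the shell contains a further factor $D^2(1 + \cO(D^{-1}))$. Being positive and independent of $E$, it has no effect on the arguments below.} No filter against the incoming wave is needed, as that wave misses the detector. We assume that
\beq
\label{eq:assumptions}
 \Phi_D(E) := K(D\omega,E) \ \text{ is the same for all } \omega \in \Omega, \qquad
 \sigma(E) := \int |A|^2 \ud \nu > 0 \ \text{ on } \supp \psi.
\eeq
The first condition holds for every potential if the detector has fixed size, and for every detector if $K$ is radial.

The total time $\int P_D[\Psi(t)] \ud t$ spent in the detector equals $\int |\psi|^2 d_D \ud E$, with $d_D(E) = 2\pi P_D[u_E]$. The prescription of \cite{BF}, applied as in \cite{Zahn} on the space of packets \eqref{eq:packet}, divides $\psi$ by $\sqrt{d_D}$. The density of click times is thus the case $\kappa = 1$ of
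\beq
 \Pi_D(t) = P_D \Big[ \int e^{-iEt} \psi(E)\, d_D(E)^{-\kappa/2} u_E \, \ud E \Big].
\eeq
We also allow $\kappa = 0$, which gives the raw count rate of a weakly coupled detector. By Plancherel's theorem, $\int \Pi_D \ud t = \int n_D \ud E$, where
\beq
 n_D(E) = |\psi(E)|^2 d_D(E)^{1-\kappa}
\eeq
is the spectrum of the detected particles. For $\psi(E) \neq 0$, we define $t_D(E)$ as the smallest solution of
\beq
\label{eq:counting}
 \int_{-\infty}^{t_D(E)} \Pi_D(t) \ud t = \int_E^\infty n_D(E') \ud E'.
\eeq
The right-hand side is the expected number of clicks when the energies below $E$ are filtered out of the beam. Hence, $t_D(E)$ is determined by counting alone. It does not require a joint measurement of time and energy.

\section{The far field and its energy dependence}
\label{sec:farfield}

We now prove Proposition~\ref{prop:farfield}. We use the limiting absorption principle in the following form, see \cite{IkebeSaito} and, for exterior domains, \cite{MochizukiUchiyama}. Fix a sufficiently small $\varepsilon$ with $0 < \varepsilon \le \min(\rho, \frac12)$. If $E \in I$ and $(1+r)^{(1+\varepsilon)/2} F \in L^2$, then $(\Delta + k^2 - q)u = F$ has exactly one solution which is \emph{outgoing}, in the sense that
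\beq
\label{eq:radiation}
 (1+r)^{-(1+\varepsilon)/2} u \in L^2, \qquad r^{(\varepsilon - 1)/2} (\nabla - ik\omega) u \in L^2(r > R_0).
\eeq
Being a statement at fixed $E$, this covers the Klein--Gordon case as well. In the Schr\"odinger case, $u = -(2m)^{-1}(H - E - i0)^{-1}F$, and this map is bounded between the two weighted $L^2$ spaces, uniformly in $E \in I$.

The plan is to remove the outgoing oscillation, so that the operator in \eqref{eq:Helmholtz} becomes a smooth family of isomorphisms between fixed spaces. Such a conjugation is the starting point of \cite{Vasy}. Our coordinates are the eikonal coordinates of \cite{ACH, ItoSkibsted}, and Lemma~\ref{lem:exterior} is a version of the strong radiation bounds of \cite{HerbstSkibsted}. All estimates in this section are uniform in $E \in I$.

\paragraph{Coordinates.}
Let $\chi$ be a smooth cutoff which is $0$ below $1$ and $1$ above $2$. For large $R > R_0$, set $e^{2\phi} = 1 - \chi(r/R)\, q/k^2$. Then $\phi \in S^{-\rho}$, with bounds independent of $R$. Consider the geodesic of the metric $e^{2\phi} \ud x^2$ which leaves the origin in the direction $\eta \in \Sp$. Write it as $x = sz$, with $s$ the arc length, and let $\xi$ be its Euclidean unit tangent. Then $z = \xi = \eta$ for $s \le R$, and
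\beq
\label{eq:rays}
 s\del_s z = \xi - z + (e^{-\phi} - 1)\xi, \qquad
 s\del_s \xi = s e^{-\phi} \big( \nabla\phi - (\xi \cdot \nabla \phi) \xi \big).
\eeq
In the variable $\ln s$, the linear system obtained for $\phi = 0$ has a bounded forward propagator. For $\frac12 \le |z| \le 2$, the other terms are $\cO(s^{-\rho})$, and thus integrable in $\ln s$, together with all their derivatives with respect to $\ln s$, $z$, $\xi$, $E$. By Gronwall's inequality, $z - \eta$, $\xi - \eta$, and their first $\eta$ derivatives are $\cO(R^{-\rho})$. Inductively, all $(\eta,E)$ derivatives of $z$ and $\xi$ are bounded. Integrating first the second and then the first equation in \eqref{eq:rays}, and using $\rho < 1$, we get
\beq
 \xi - \Theta \in S^{-\rho}, \qquad z - \Theta \in S^{-\rho}
\eeq
as functions of $(s\eta, E)$. Here $\Theta(\eta,E)$ is smooth and, as a map of $\Sp$, is $C^1$ close to the identity.

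The map $s\eta \mapsto x$ has differential $1 + \cO(R^{-\rho})$. We fix $R$ so large that this map is a diffeomorphism of $\R^3$, that $\Theta(\cdot,E)$ is a diffeomorphism of $\Sp$, and that $s \ge 3R$ implies $r \ge 2R$. Since $(\ln r, \omega) = (\ln s, \Theta)$ modulo $S^{-\rho}$, the classes $S^\mu$ are the same in both coordinate systems. By Gauss' lemma, the metric is $\ud s^2 + s^2 h(s)$, where $h(s)$ is a metric on $\Sp$ which equals a limit $h_\infty$ modulo $S^{-\rho}$. In particular, $K_0 = ks$ satisfies $|\nabla K_0|^2 = k^2 - q$ for $r \ge 2R$, so it is admissible.

Let $J^2 \ud \eta$ be the area element of $s^2 h$, so that $J/s$ equals a positive function $J_\infty(\eta,E)$ modulo $S^{-\rho}$. Choose a smooth, nowhere vanishing function $\Gamma$ which is $1$ for $s \le R$ and $e^{iks + \phi/2}/J$ for $s \ge 3R$. In the coordinates $s\eta$, define
\beq
 L_E\, a = e^{-2\phi}\, \Gamma^{-1} (\Delta + k^2 - q)(\Gamma a).
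\eeq
The Laplacian of our metric is $\tilde\Delta = J^{-2}\del_s J^2 \del_s + s^{-2}\Delta_h$. It is related to the flat one by $\Delta (e^{\phi/2} w) = e^{5\phi/2} \tilde\Delta w + (\Delta e^{\phi/2}) w$. Denoting $\del_s$ by a prime in this section, we find, for $s \ge 3R$,
\beq
\label{eq:L}
 L_E\, a = a'' + 2ik a' - s^{-2} M a, \qquad
 M = -J \Delta_h J^{-1} + s^2 \big( J''/J - e^{-5\phi/2} \Delta e^{\phi/2} \big).
\eeq
The operator $M(s)$ is symmetric on $L^2(\Sp, \ud\eta)$. It differs from the elliptic operator $M_\infty = -J_\infty \Delta_{h_\infty} J_\infty^{-1} \ge 0$ by a second order differential operator with coefficients in $S^{-\rho}$.

\paragraph{The estimate at fixed energy.}
We write $\|\cdot\|_n$ for the Sobolev norms on $\Sp$, and $S_0^\mu$ for the analogue of $S^\mu$ at fixed $E$.

\begin{lemma}
\label{lem:exterior}
Let $a$ be smooth for $s \ge 3R$, with $L_E\, a = F \in S_0^{-2}$ and $\int^\infty s^{\varepsilon-1}\|a'\|^2 \ud s < \infty$. For each integer $n \ge 0$, there are $s_n$ and $C_n$, independent of $a$ and $E$, such that
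\beq
\label{eq:growth}
 \|a(s)\|_{2n} \le C_n s^{1/4} \Big( \|a(s_n)\|_{2n+1} + \sup_{\lambda \ge s_n} \lambda^2 \|F(\lambda)\|_{2n} \Big), \qquad s \ge s_n.
\eeq
Moreover, $a' \in S_0^{-2}$, and each of its seminorms is bounded by finitely many seminorms of $F$ and finitely many derivatives of $a$ on a compact set.
\end{lemma}

\begin{proof}
Let $\Lambda = 1 + M_\infty$ and $Z = \Lambda(1 + \delta\Lambda)^{-1}$, with $0 < \delta \le 1$. For any operator $X$,
\[
 Z X Z^{-1} - X = (1 + \delta\Lambda)^{-1} [\Lambda, X] \Lambda^{-1}.
\]
By induction on $n$, it follows that for a differential operator $X$ of order $l$, the difference $Z^n X Z^{-n} - X$ loses at most $l-1$ Sobolev derivatives, uniformly in $\delta$. As $Z$ commutes with $M_\infty$, the operator $N = Z^n M Z^{-n} - M$ therefore satisfies $\|Nw\| \le C s^{-\rho}\|w\|_1$.

Set $w = Z^n a$ and $Q = M + c$, with $c = \varepsilon^2/32$. For large $s$, the form $\ip{w}{Qw}$ is equivalent to $\|w\|_1^2$ and is at least $\frac c2 \|w\|^2$. Define
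\[
 e_\pm = \|w'\|^2 \pm s^{-2}\ip{w}{Qw}, \qquad \beta(s) = s^{3/2}(1 + \delta s)^{\varepsilon - 3/2}.
\]
From $w'' + 2ikw' = s^{-2}(M + N)w + Z^nF$, we obtain
\begin{align*}
 (\beta e_-)' ={}& \beta' \|w'\|^2 + (2\beta/s - \beta') s^{-2}\ip{w}{Qw} - \beta s^{-2}\ip{w}{M'w} \\
 & + 2\beta \Real \ip{w'}{s^{-2}(N - c)w + Z^nF}.
\end{align*}
As $\varepsilon \le s\beta'/\beta \le \frac32$, the first two terms add up to at least $\varepsilon\beta e_+/s$. The term containing $c$ is bounded by $\sqrt{2c}\,\beta e_+/s = \frac\varepsilon4 \beta e_+/s$. Those containing $M'$ and $N$ are $\cO(s^{-\rho})\beta e_+/s$, so their sum obeys the same bound beyond some $s_n$ independent of $\delta$. Finally, $2\|w'\|\|Z^nF\| \le \frac{\varepsilon}{4s} e_+ + \frac{4s}{\varepsilon}\|Z^nF\|^2$. Hence,
\[
 (\beta e_-)' \ge \frac{\varepsilon\beta}{4s} e_+ - C s^{5/2}\|F\|_{2n}^2, \qquad s \ge s_n.
\]
We have $\beta e_- \le C_\delta s^\varepsilon \|a'\|^2$, and by hypothesis the right-hand side tends to zero along some sequence $s \to \infty$. We integrate from $s_n$ to the points of this sequence, and then let $\delta \to 0$. By Fatou's lemma,
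\[
 \int_{s_n}^\infty s^{1/2}\|a'\|_{2n}^2 \ud s \le C \|a(s_n)\|_{2n+1}^2 + C\int_{s_n}^\infty s^{5/2}\|F\|_{2n}^2 \ud s.
\]
The Cauchy--Schwarz inequality now gives \eqref{eq:growth}.

It follows that $Y = s^{-2}Ma + F$ is $\cO(s^{-7/4})$ in all Sobolev norms. Since $(e^{2iks}a')' = e^{2iks}Y$ and $a'$ tends to zero along a sequence,
\[
 a'(s) = -\int_0^\infty e^{2ik\lambda}\, Y(s + \lambda) \ud\lambda.
\]
Differentiating repeatedly under the integral, we find inductively that $\del_s^j a = \cO(s^{1/4 - j})$ in all Sobolev norms, i.e., $a \in S_0^{1/4}$. Then $2ika' = Y - a'' \in S_0^{-7/4}$, so that $a \in S_0^0$. The same identity now gives $a' \in S_0^{-2}$. Each step involves only finitely many seminorms.
\end{proof}

\paragraph{Dependence on the energy.}
Let $\cX$ be the space of functions $a$ which are $H^2$ for $s < R$, vanish on the boundary of the core, are smooth for $s > R_0$, and satisfy $a' \in S_0^{-2}$. Let $\cY$ be the space of functions which are $L^2$ for $s < R$, smooth for $s > R_0$, and in $S_0^{-2}$. These Fr\'echet spaces do not depend on $E$. By \eqref{eq:L}, $L_E \colon \cX \to \cY$ is smooth in $E$, and each $\del_E^j L_E$ is an equicontinuous family.

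The map $L_E$ is injective, because $\Gamma a$ is outgoing for $a \in \cX$. To see that it is surjective, note that $e^{2\phi}\Gamma F = \cO(r^{-3})$ for $F \in \cY$. There is thus an outgoing solution $u = \Gamma a$ with this source. As $\del_s = (\omega + \cO(r^{-\rho}))\cdot\nabla$, we have
\[
 |\Gamma a'| \le C |(\nabla - ik\omega)u| + C r^{-\rho}|u|.
\]
By \eqref{eq:radiation} and $\varepsilon \le \rho$, Lemma~\ref{lem:exterior} applies, so $a \in \cX$.

Next, the inverses are equicontinuous. Let $\|a\|_*$ be the $L^2$ norm on $s < s_0 + 1$. Elliptic estimates and \eqref{eq:growth} with $n=0$ bound $a$ in $L^2$ on every bounded set by $\|a\|_*$ and a seminorm of $L_E\, a$. Elliptic estimates and the last part of the lemma then bound every seminorm of $a$ in this way. If $\|a\|_*$ were not itself bounded by a seminorm of $L_E\, a$, there would be $E_j \to E$ and $a_j$ with $\|a_j\|_* = 1$ and $L_{E_j}a_j \to 0$ in $\cY$. This sequence would be bounded in $\cX$. A subsequence would converge, weakly in $H^2_{\mathrm{loc}}$ and strongly in $L^2_{\mathrm{loc}}$, to some $a \in \cX$ with $\|a\|_* = 1$ and $L_E\, a = 0$, contradicting injectivity.

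Now let $F$ be a smooth function of $E$ with values in $\cY$. The identity $L_{E'}^{-1} - L_E^{-1} = -L_{E'}^{-1}(L_{E'} - L_E)L_E^{-1}$ shows that $a = L_E^{-1}F$ is continuous and differentiable in $\cX$, with
\[
 \del_E a = L_E^{-1}\big( \del_E F - (\del_E L_E) a \big).
\]
By induction, it is smooth. Hence $a' \in S^{-2}$, now including all energy derivatives, and $a$ equals a smooth function of $(\eta,E)$ modulo $S^{-1}$.

\paragraph{The incoming wave.}
Set $a_0(\eta,E) = J_\infty\, g(\Theta,E)$, and define $a_{j+1} \in S^{-j-1}$ recursively by
\[
 2ik\, a_{j+1}' = a_j'' - s^{-2}Ma_j, \qquad a_{j+1}(\infty) = 0.
\]
Let $a_{\mathrm{in}}$ be an asymptotic sum of the $a_j$, cut off to $s > 3R$. It vanishes for $(\eta,E) \notin \supp a_0$. With $\bar L_E$ the complex conjugate operator, $\bar L_E a_{\mathrm{in}}$ decays rapidly together with all derivatives. Thus $(\bar\Gamma/\Gamma)\bar L_E a_{\mathrm{in}}$ is a smooth function of $E$ with values in $\cY$, and
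\[
 u_E = \bar\Gamma a_{\mathrm{in}} - \Gamma L_E^{-1}\big[ (\bar\Gamma/\Gamma) \bar L_E a_{\mathrm{in}} \big]
\]
solves \eqref{eq:Helmholtz}. It has the form \eqref{eq:farfield} with $K = K_0$, including the statement on the support of $a_-$. The difference of two such solutions is outgoing, and thus zero.

Finally, let $K$ be any admissible phase, and set $U = K - K_0$. By \eqref{eq:admissible}, $(\nabla K + \nabla K_0)\cdot\nabla U \in S^{-1-\rho}$. Dividing by the radial component of $\nabla K + \nabla K_0$ gives
\[
 r\del_r U + X \cdot \nabla_\omega U \in S^{-\rho},
\]
with a vector field $X \in S^{-\rho}$ tangent to $\Sp$. As $X$ and its derivatives are integrable in $\ln r$, its flow and the inverse flow have bounded $(\omega,E)$ derivatives. Integrating along the flow, we see that the same holds for $U$. The equation then shows that $U$ equals a smooth function $U_\infty(\omega,E)$ modulo $S^{-\rho}$. Replacing $K_0$ by $K$ therefore only multiplies $g$ and $A$ by $e^{\pm iU_\infty}$. This completes the proof of Proposition~\ref{prop:farfield}.

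\section{The time delay of the quantiles}
\label{sec:delay}

The click times spread over an interval of length of order $D$. A finite delay thus changes their distribution function only at order $D^{-1}$, and the following lemma computes this order. From now on, a prime denotes $\del_E$. Scalar products are linear in the second argument.

\begin{lemma}
\label{lem:quantile}
Let $F_D$ be smooth functions of $E$ with values in a Hilbert space, supported in a fixed compact subset of the interior of $I$, and bounded in $C^\infty$ uniformly in $D$. Let $\Phi_D$ be real, with $\Phi_D/D \to k$ in $C^\infty(I)$. Set
\[
 \Pi(t) = \frac{1}{2\pi}\Big\| \int e^{i\Phi_D(E) - iEt} F_D(E) \ud E \Big\|^2, \qquad j_D = \Imag\ip{F_D}{F_D'}.
\]
Then, uniformly for $E \in I$ and bounded $\lambda$,
\beq
\label{eq:cumulative}
 \int_{-\infty}^{\Phi_D'(E) + \lambda} \Pi(t) \ud t - \int_E^\infty \|F_D\|^2 \ud E'
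 = \frac{\lambda \|F_D(E)\|^2 - j_D(E)}{|\Phi_D''(E)|} + \cO(D^{-2}).
\eeq
\end{lemma}

\begin{proof}
We drop the index $D$. For large $D$, $\Phi''$ is negative and of order $D$. At $t = \Phi'(E)$, the only stationary point is $E$. By the stationary phase expansion with uniform remainder \cite[Thm.~7.7.5]{Hormander}, the integral is a phase factor times
\[
 \sqrt{\frac{2\pi}{|\Phi''|}} \left[ F + \frac{i}{2\Phi''}\Big( F'' - \frac{\Phi'''}{\Phi''}F' + \zeta F \Big) + \cO(D^{-2}) \right],
 \qquad \zeta = \frac{5\Phi'''^2}{12\Phi''^2} - \frac{\Phi''''}{4\Phi''}.
\]
Since $\zeta$ is real and $j' = \Imag\ip{F}{F''}$, the first correction to the squared norm is a total derivative:
\beq
\label{eq:density}
 |\Phi''(E)|\, \Pi(\Phi'(E)) = \|F\|^2 - \Big( \frac{j}{\Phi''} \Big)' + \cO(D^{-2}).
\eeq
For $t \notin \Phi'(I)$, integration by parts shows that $\Pi(t)$ decays faster than any power of $D + |t|$. As $\Phi'$ is decreasing, integrating \eqref{eq:density} over the energies above $E$ gives \eqref{eq:cumulative} for $\lambda = 0$. A bounded change of $t$ moves the stationary point by $\cO(D^{-1})$. Hence $\Pi(\Phi'(E) + \lambda) = \|F(E)\|^2/|\Phi''(E)| + \cO(D^{-2})$, which gives the general case.
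\end{proof}

For a finite detector, the role of \eqref{eq:FGW} is taken by
\beq
\label{eq:tau}
 \tau(E) = \frac{1}{\sigma(E)} \int |A(\omega,E)|^2 \Big( \del_E \arg A(\omega,E) + \frac{\omega \cdot y}{v} \Big) \ud\nu(\omega,y),
\eeq
where $|A|^2 \del_E \arg A$ means $\Imag(\bar A A')$. We call the detector \emph{centred} if $\omega \cdot y$ has zero mean at each $\omega$, which only fixes the point to which $D$ is measured. The second term then drops out, and $\tau$ is the angular time delay averaged over the aperture with the cross section. For a centred detector of fixed size, $\tau = \del_E \arg A(\omega,E)$, whatever its shape.

\begin{theorem}
\label{thm:main}
Under the assumptions of Section~\ref{sec:setting}, for $\kappa = 1$ as well as for $\kappa = 0$,
\beq
\label{eq:theorem}
 t_D(E) = \Phi_D'(E) + \del_E \arg\psi(E) + \tau(E) + \cO(D^{-\rho})
\eeq
as $D \to \infty$, uniformly on compact sets of energies on which $\psi \neq 0$. The mean click time is the average of the first three terms with the weight $n_D$, again up to $\cO(D^{-\rho})$.
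\end{theorem}

\begin{proof}
The incoming wave vanishes on the detector for large $D$. By \eqref{eq:admissible}, we have $\Phi_D/D \to k$ and $K(D\omega + y,E) = \Phi_D(E) + k\,\omega\cdot y + \cO(D^{-\rho})$, both in $C^\infty(I)$. Proposition~\ref{prop:farfield} thus yields
\beq
\label{eq:local}
 D e^{-i\Phi_D(E)} u_E(D\omega + y) = A(\omega,E) e^{ik\omega\cdot y} + \cO(D^{-\rho})
\eeq
in $C^\infty(I)$, uniformly on the support of $\nu$. In particular, $D^2 d_D \to 2\pi\sigma$ in $C^\infty(I)$. By \eqref{eq:assumptions}, Lemma~\ref{lem:quantile} applies to
\[
 F_D(E) = \sqrt{2\pi}\, \psi(E) \big(D^2 d_D(E)\big)^{-\kappa/2} D e^{-i\Phi_D(E)} u_E(D\omega + y) \in L^2(\nu).
\]
Up to the common factor $D^{2-2\kappa}$, the functions $\Pi$ and $\|F_D\|^2$ are exactly $\Pi_D$ and $n_D$.

The left-hand side of \eqref{eq:cumulative} is non-decreasing in $\lambda$. On the energies considered, $\|F_D\|$ is bounded away from zero, so all its zeros lie within $\cO(D^{-1})$ of $j_D/\|F_D\|^2$. Therefore
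\[
 t_D(E) = \Phi_D'(E) + \frac{j_D(E)}{\|F_D(E)\|^2} + \cO(D^{-1}).
\]
This ratio is unchanged when $F_D$ is multiplied by a positive function of $E$, so it does not depend on $\kappa$. By \eqref{eq:local}, it equals $\del_E\arg\psi + \tau + \cO(D^{-\rho})$, uniformly where $\psi \ne 0$. This proves \eqref{eq:theorem}. The last claim follows from Plancherel's theorem, which gives $\int t\,\Pi \,\ud t = \int (\Phi_D'\|F_D\|^2 + j_D) \ud E$.
\end{proof}

As in \cite{Zahn}, the unknown phase of $\psi$ is eliminated by a reference dynamics or by a reference detector. We mark the quantities of the reference by a tilde.

\begin{corollary}
\label{cor:delay}
Consider two experiments satisfying the assumptions of Theorem~\ref{thm:main}, with the same $K$, $g$, and $\psi$. Suppose that either
\begin{enumerate}
\item[(a)] the detector is the same, and $V - \tilde V \in S^{-1-\rho}$, or
\item[(b)] the potential is the same and is spherical modulo $S^{-1-\rho}$, and $K$ is chosen radial.
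\end{enumerate}
Then, wherever $\psi(E) \neq 0$,
\beq
\label{eq:delay}
 t_D(E) - \tilde t_D(E) = \tau(E) - \tilde\tau(E) + \cO(D^{-\rho}).
\eeq
For $\kappa = 1$, the two times are the quantiles of the same order $\int_E^\infty|\psi|^2$, and the difference of the mean click times converges to $\int |\psi|^2 (\tau - \tilde\tau) \ud E$.
\end{corollary}

\begin{proof}
In case (a), the two potentials have the same admissible phases. In both cases $\Phi_D = \tilde\Phi_D$, and for $\kappa = 1$ also $n_D = \tilde n_D = |\psi|^2$. It remains to subtract.
\end{proof}

For $\kappa = 1$, this determines the distribution of the delay. If $E$ is drawn with density $|\psi|^2$, then $t_D(E)$ and $\tilde t_D(E)$ have exactly the densities $\Pi_D$ and $\tilde\Pi_D$, and they pair the clicks of the two experiments in their order of occurrence. By \eqref{eq:delay}, the delay between paired clicks converges almost surely to $\tau(E) - \tilde\tau(E)$.

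To recover the result of \cite{Zahn}, take $V$ of short range, the incoming amplitude \eqref{eq:beam}, a centred detector outside $\supp\gamma$, and a hard sphere of radius $r_0$ as the reference. Its amplitude is $-r_0 + \cO(r_0^2)$ in $C^1(I)$, so $\tilde\tau \to 0$ as $r_0 \to 0$. The delay with respect to a point scatterer is thus $\tau(E)$ itself, now for every quantile and without the assumption that $\psi$ is sharply peaked.

For $\kappa = 0$, the mean click time divided by $D$ tends to the average of $1/v$ with the weight $|\psi|^2\sigma$. Whenever this average differs in the two experiments, the difference of the means diverges linearly. For raw mean click times, the objection of \cite{Nussenzveig} concerning reshaping is therefore valid. It does not affect \eqref{eq:delay}, as the reshaping is accounted for by the right-hand side of \eqref{eq:counting}.

\section{An absorbing detector}
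\label{sec:absorber}

So far, the detector did not act on the particle. We now model it by an imaginary potential, following Allcock \cite{Allcock}. In this section, we restrict to the Schr\"odinger case, with $V \in S^{-2-\rho}$ and $K = kr$. Let $W \ge 0$ be a non-zero bounded function of compact support, of any strength. For $\omega \notin B$, set $W_D(x) = W(x - D\omega)$.

Let $G = (H - E - i0)^{-1}$, let $G_0$ be its free counterpart, and set
\[
 T_D = W_D^{1/2} G\, W_D^{1/2}, \qquad T = W^{1/2} G_0 W^{1/2}.
\]
Both operators have non-negative imaginary part, so $1 - iT_D$ and $1 - iT$ have inverses of norm at most one. The stationary states of $H - iW_D$ are $u_E^D = u_E + iGW_D u_E^D$, where
\beq
\label{eq:LS}
 W_D^{1/2} u_E^D = (1 - iT_D)^{-1} W_D^{1/2} u_E.
\eeq
At fixed $D$, the difference $u_E^D - u_E$ is an outgoing wave which is smooth in $E$, by Section~\ref{sec:farfield} with $R_0$ enlarged to include the detector. The packet $\Psi^D(t)$ formed from $u_E^D$ thus approaches \eqref{eq:packet} as $t \to -\infty$. We define $t_D(E)$ by \eqref{eq:counting}, with the absorption rate $\Pi_D(t) = 2\|W_D^{1/2}\Psi^D(t)\|^2$ and the absorbed spectrum $n_D = 4\pi|\psi|^2\|W_D^{1/2}u_E^D\|^2$.

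\begin{theorem}
\label{thm:absorber}
If $\psi(E) \neq 0$ and $A(\omega,E) \neq 0$, then
\beq
 t_D(E) = \frac Dv + \del_E\arg\psi(E) + \del_E\arg A(\omega,E) + t_W(E) + \cO(D^{-\rho}),
\eeq
where $t_W = \Imag\ip{\varphi}{\varphi'}/\|\varphi\|^2$ and $\varphi = (1 - iT)^{-1}W^{1/2}e^{ik\omega\cdot y}$.
\end{theorem}

The response time $t_W$ depends neither on the target nor on the beam. It cancels when one compares two targets, or two angles with the detector rotated accordingly. So \eqref{eq:delay} holds without any postulate on time observables.

\begin{proof}
We first estimate the echo from the target. Let $\chi$ be smooth, $0$ for $r \le R_0$, and $1$ for $r \ge R_0 + 1$. With $H_0 = -\Delta/2m$, set $X = H\chi - \chi H_0 = [H_0,\chi] + V\chi$. Then
\[
 G\chi = \chi G_0 - GXG_0, \qquad \chi G = G_0\chi - (XG_0^*)^* G.
\]
Abbreviate $w = W_D^{1/2}$. As $\chi w = w$ for large $D$, these identities give
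\beq
\label{eq:echo}
 T_D - wG_0w = -wG_0\,\chi X G_0 w + (XG_0^*w)^*\, G\, (XG_0w).
\eeq
Applied to a unit vector, $G_0w$ and $G_0^*w$ yield functions bounded by $C(1 + |x - D\omega|)^{-1}$, whose gradients are $\cO(D^{-1})$ on the support of $\nabla\chi$. Furthermore, $G$ is uniformly bounded from $(1+r)^{-1}L^2$ to $(1+r)L^2$, and both $|V|$ and $r^2V^2$ are $\cO(r^{-2-\rho})$. The norm of \eqref{eq:echo} is therefore at most
\[
 CD^{-2} + C\int \frac{\ud^3x}{|x|^{2+\rho}\,|x - D\omega|^2} = \cO(D^{-1-\rho}),
\]
where the integral is evaluated by scaling.

Translation by $D\omega$ turns $wG_0w$ into $T$. By \eqref{eq:LS}, the translate of $De^{-ikD}\psi\, w u_E^D$ thus differs by $\cO(D^{-1-\rho})$, uniformly in $E$, from
\[
 F_D = \psi\,(1 - iT)^{-1}W^{1/2} De^{-ikD}u_E(D\omega + y).
\]
The operator $T$ is smooth in $E$, since its kernel is that of $G_0$ on a bounded set. By \eqref{eq:local}, $F_D = \psi A\varphi + \cO(D^{-\rho})$ in $C^\infty(I)$, and $\varphi \neq 0$. So Lemma~\ref{lem:quantile} applies to $F_D$. By Plancherel's theorem, the echo changes both terms on the left of \eqref{eq:cumulative} by $\cO(D^{-1-\rho})$, which moves the zeros in $\lambda$ by $\cO(D^{-\rho})$. The claim follows as in the proof of Theorem~\ref{thm:main}.
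\end{proof}

\section{The space shift}
\label{sec:shift}

The space shift $\mathbf{b} = -k^{-1}\nabla_\omega\arg A$ of \cite{FGW} is interpreted in \cite{Zahn} through the transverse momentum of the outgoing particle. It can also be obtained by counting positions, in analogy with \eqref{eq:counting}.

Let $K$ be radial, and let $\Omega \subset \Sp \setminus B$ be compact, with smooth boundary and outer conormal $\mathbf{n}$. Denote by $N_D(\Omega)$ the flux of the conserved current $\Imag(\bar u_E\nabla u_E)$ through $D\Omega$. By \eqref{eq:farfield},
\[
 N_D(\Omega) = D^2\,\del_rK \int_\Omega |u_E(D\omega)|^2 \ud\omega + \cO(D^{-1-\rho}).
\]
To this accuracy, it is the raw count of a thin screen, up to a factor independent of $\Omega$. Its limit is $N_\infty(\Omega) = k\int_\Omega|A|^2\ud\omega$. The tangential part of the current is
\[
 r^{-3}\Imag(\bar a_+\nabla_\omega a_+) = -k r^{-3}|A|^2\,\mathbf{b} + \cO(r^{-3-\rho}).
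\]
Gauss' theorem on the cone $r > D$, $\omega \in \Omega$ then gives
\beq
 N_D(\Omega) = N_\infty(\Omega) - \frac kD \oint_{\del\Omega}|A|^2\,\mathbf{b}\cdot\mathbf{n}\,\ud l + \cO(D^{-1-\rho}).
\eeq

Suppose that $A$ is axially symmetric, that the forward cap of opening angle $\theta > 0$ is disjoint from $B$, and that $A(\theta) \neq 0$. Let $\theta_D$ be the opening angle of the cap which, at distance $D$, receives the flux $N_\infty(\theta)$. The correction above is $-D^{-1} b\,\del_\theta N_\infty$, with $b = -k^{-1}\del_\theta\arg A$, and the error is locally uniform in $\theta$. Hence,
\beq
\label{eq:angular}
 D(\theta_D - \theta) = b(\theta) + \cO(D^{-\rho}).
\eeq
The space shift is thus the displacement of the angular quantile on the screen, also in the presence of a spherical long-range tail.

\section{Application to slowly decaying tails and the hard sphere}
\label{sec:examples}

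We consider Schr\"odinger particles. For $V = Z/r$, the phase $K = kr - \alpha\ln 2kr$, with $\alpha = mZ/k$, is admissible for every $\rho < 1$. The partial wave expansion gives \eqref{eq:beam} with the Coulomb amplitude, whose phase depends on the angle through $-2\alpha\ln\sin\frac\theta2$. The time of flight contains a term proportional to $\ln D$, but Corollary~\ref{cor:delay}(b) applies. For small centred detectors, taking first $D \to \infty$ and then the limit of a collimated beam, \eqref{eq:delay} and \eqref{eq:angular} yield
\beq
 \tau(\theta) - \tau(\theta_0) = \frac\alpha E \ln\frac{\sin(\theta/2)}{\sin(\theta_0/2)}, \qquad b = \frac\alpha k\cot\frac\theta2.
\eeq
For a non-spherical ion whose potential is $Z/r$ modulo $S^{-1-\rho}$, part (a) shows that a point charge can replace the point scatterer as the reference.

The decay of the anisotropy in part (b) cannot be weakened to $1/r$. Indeed, let $V = Z\cos\theta/r$ for large $r$. Then $K = kr - (mZ/k)\cos\theta\,\ln r$ is admissible. For detectors of fixed size in two directions in which $A \ne 0$, Theorem~\ref{thm:main} gives
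\beq
 t_D(E) - \tilde t_D(E) = \frac{m^2Z}{k^3}(\cos\theta - \cos\theta_0)\ln D + \cO(1).
\eeq
The delay between two angles thus diverges, while the delay between two targets with this tail exists.

The remainder in \eqref{eq:theorem} cannot be improved either. Let $V = Zr^{-1-\rho}$ for large $r$. Besides $kr$, the phase $K_1 = kr + mZr^{-\rho}/(\rho k)$ is admissible, and it is so for every exponent below one. Both phases give the same $g$ and $A$. Applying the theorem with $K_1$ and an exponent larger than $\rho$, we see that the remainder for $K = kr$ is $-m^2Z D^{-\rho}/(\rho k^3) + o(D^{-\rho})$.

For the hard sphere, sharp peaks of the time delay and the space shift were found in \cite{Zahn} at the minima of the diffraction pattern. They were judged observable if their height times their width exceeds a bound given by an uncertainty relation. That criterion refers to measurements which resolve the delay with a short pulse, or the shift with a momentum sensitive detector. For the measurements \eqref{eq:counting} and \eqref{eq:angular}, there is no such condition. A peak of any height and width, at which the amplitude does not vanish exactly, is recovered pointwise as $D \to \infty$, with the wave packet held fixed. The cost is statistical. For $\kappa = 1$, the empirical quantile of order $p$ of $N$ clicks has asymptotic standard deviation $\sqrt{p(1-p)/N}/\Pi_D(t_D)$. By \eqref{eq:density}, this is of order $D/\sqrt N$, so a fixed accuracy requires of order $D^2$ clicks.

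\section{Conclusion}

We have shown that the angular time delay displaces every quantile of the click time distribution of a distant detector, and we have determined the optimal order of the error. This holds for normalizable wave packets and finite detectors, with or without operator normalization, and without spherical symmetry or short range of the potential. It includes massive spinless relativistic particles in an external field, which is a case of the relativistic extension suggested in \cite{Zahn}. The space shift plays the same role for the angular quantiles.

We controlled the back reaction of the detector only for Schr\"odinger particles and $V \in S^{-2-\rho}$. Slower decay would require a finer estimate of the echo \eqref{eq:echo}. We also did not treat spin or inelastic channels. Finally, the argument relies on dispersion, $\del_E^2k \neq 0$, which sorts the energies by their time of arrival. An optical test of \eqref{eq:delay} would therefore need a dispersive medium between the target and the detector.

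\end{document}
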